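\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usetikzlibrary{automata}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\G}{\mathcal{G}}
\newcommand{\IR}{\mathbb{R}}
\DeclareMathOperator{\Hist}{Hist}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\own}{own}
\DeclareMathOperator{\out}{out}

\title{Blocking Chains and the Existence of\\ Subgame Perfect Equilibria in Borel Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider turn-based games with $n$ players on a finite or infinite directed graph, where each player maximizes a bounded Borel payoff. Such a game may have no subgame perfect equilibrium (SPE), not even an approximate one. The known existence theorems restrict either the discontinuities of the payoff functions or the way in which the players rank the outcomes.

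We identify a single obstruction behind both kinds of theorems. It is a finite configuration of payoff vectors that we call a blocking chain. We prove that a game has a pure $\varepsilon$-SPE for all $\varepsilon>0$, and an exact one when there are finitely many payoffs, unless a blocking chain occurs among the limit payoffs at one of its plays. Conversely, each blocking chain yields a game on a finite graph with no pure $\varepsilon$-SPE for small $\varepsilon$, so that no weaker local condition guarantees existence. The theorem contains the existence results for lower- and upper-semicontinuous payoffs, common preferences at the limit, Boolean objectives and antagonistic players. It also determines exactly which preferences over finitely many outcomes guarantee an SPE in all Borel games. This was only known for preferences without ties and $\Delta^0_2$-measurable outcomes.
\end{abstract}

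\section{Introduction}

Infinite duration games on graphs are a standard model for the synthesis of reactive systems. When the environment is hostile, the basic existence question is answered by Martin's theorem: every game with a Borel winning condition is determined~\cite{Martin75}. When several agents pursue objectives of their own, winning strategies are replaced by equilibria. For Nash equilibria the answer is equally general. By a result of Mertens and Neyman, every turn-based game with bounded Borel payoffs has an $\varepsilon$-Nash equilibrium for each $\varepsilon>0$~\cite{Mertens87}.

A Nash equilibrium can rely on threats that nobody would want to execute. A \emph{subgame perfect equilibrium} (SPE) excludes such threats, since it has to remain an equilibrium after every history. For this notion, Borel measurability is no longer enough. Solan and Vieille~\cite{SV03} gave a game with two players and three outcomes that has no pure $\varepsilon$-SPE for small $\varepsilon$. The same game separates SPEs from weak SPEs in the work of Brihaye, Bruy\`ere, Meunier and Raskin~\cite{BBMR15}.

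Existence has therefore been proved under additional hypotheses, which are of two kinds. Some are topological, like the semicontinuity of the payoff functions. Others concern the preferences, like Boolean objectives or opposite interests. This raises several questions. Do these theorems have a common explanation? What are all the ways in which existence can fail? Which preferences guarantee an SPE whatever the Borel game? We answer these questions for deterministic games and pure strategies.

\medskip\noindent{\bf Contributions~~}
Write $x<_i y$ when player $i$ strictly prefers the payoff vector $y$ to $x$. We call \emph{blocking chain} a sequence $y,x_0,\dots,x_k$ of payoff vectors for which there are players $a,b_1,\dots,b_k$ with
\[
x_k <_a y <_a x_0 \qquad\text{and}\qquad x_{j-1} <_{b_j} x_j <_{b_j} y \quad (1\le j\le k).
\]
It \emph{occurs at} a play $\rho$ if $x_0$ is the payoff of $\rho$ and the other vectors are limits of payoffs of plays converging to $\rho$.

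Our main result (Theorem~\ref{thm:main}) states that a game with bounded Borel payoffs in which no blocking chain occurs has an $\varepsilon$-SPE for every $\varepsilon>0$. It has an exact SPE if there are finitely many payoffs. In the other direction, every blocking chain is realized by a game on a finite graph with a single point of discontinuity and no $\varepsilon$-SPE for small $\varepsilon$. Hence a local condition on the payoffs guarantees existence if and only if it forbids blocking chains (Theorem~\ref{thm:local}).

We then give three applications. First, the existence theorems of~\cite{Flesch10,PS11,FP16,Ummels06}, and that of~\cite{LP14} for antagonistic players, each follow in one line. We also get new classes of games. For instance, there are $\varepsilon$-SPEs when one player has an arbitrary bounded Borel payoff and each of the others combines a Borel objective with a discounted sum. Second, we characterize the sets of payoff vectors for which all Borel games have an equilibrium (Theorem~\ref{thm:preferences}). For a finite set, the condition can be tested in polynomial time. Third, for finite graphs and $\omega$-regular payoffs, our condition is decidable and yields a computable finite-memory SPE.

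\medskip\noindent{\bf Related work~~}
Finite games have an SPE by backward induction~\cite{Kuhn53}, and Fudenberg and Levine~\cite{FL83} treat continuous payoffs. Flesch et al.~\cite{Flesch10} obtain pure $\varepsilon$-SPEs for bounded lower-semicontinuous payoffs, and Purves and Sudderth~\cite{PS11} for bounded upper-semicontinuous ones. Flesch and Predtetchinski~\cite{FP16} unify these two results under the hypothesis of common preferences at the limit. To our knowledge, this is the most general local condition known so far for pure strategies. It does not cover Boolean objectives or zero-sum games.

On the side of preferences, Ummels~\cite{Ummels06} proves that games with Boolean Borel objectives have an SPE. Le Roux and Pauly~\cite{LP14} do so for two antagonistic players and finitely many outcomes. The closest work is by Le Roux~\cite{LeRoux15}. For linear preferences without infinite ascending chains and for $\Delta^0_2$-measurable outcome functions, he shows that existence is equivalent to the absence of one pattern on three outcomes. His pattern is our blocking chain with $k=1$. For finitely many outcomes, we extend his equivalence to all Borel games, and we show that longer chains are needed when there are ties.

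Decreasing transfinite sequences of candidate outcomes are used in~\cite{Flesch10}, in the Folk theorems of~\cite{BBMR15}, and in the existence theorem for weak SPEs of~\cite{BLPR17}. Flesch and Predtetchinski~\cite{FP17} characterize the SPE outcomes of Borel games by such a sequence, based on auxiliary zero-sum games. Brice, Raskin and van den Bogaard~\cite{BRB23} recast it in terms of requirements and negotiation; see~\cite{Brice26} for a recent account. Our Section~\ref{sec:folk} is a variant of this characterization. The characterization does not say when the sequence stays non-empty, and this is what we prove.

Randomization restores existence when the set of discontinuities is $\sigma$-discrete~\cite{FP16b}, but not for all Borel payoffs~\cite{Flesch14}. We do not consider it here.

\medskip\noindent{\bf Organization of the article~~}
Section~\ref{sec:prelim} defines games and blocking chains and states the main theorem. Section~\ref{sec:folk} presents the Folk theorem in the form that we need. The main theorem is proved in Section~\ref{sec:finite} for finitely many payoffs, and in Section~\ref{sec:real} in general. The applications are in Section~\ref{sec:appli}, and open problems in the last section.

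\section{Preliminaries and Blocking Chains}\label{sec:prelim}

This section fixes the notation, introduces blocking chains, and shows that they are obstructions.

\subsection{Quantitative Games}

\begin{definition}
A \emph{game} $\G=(\Pi,V,(V_i)_{i\in\Pi},E,v_0,f)$ consists of:
\begin{itemize}
\item a finite set $\Pi$ of players,
\item a directed graph $(V,E)$ of any cardinality, without dead ends, and an initial vertex $v_0$,
\item a partition $(V_i)_{i\in\Pi}$ of $V$,
\item a bounded Borel \emph{payoff function} $f=(f_i)_{i\in\Pi}$ from the set of plays to $\IR^\Pi$.\footnote{Players maximize their payoff. The costs of~\cite{BBMR15} are obtained by a change of sign, which exchanges upper and lower semicontinuity.}
\end{itemize}
\end{definition}

Here \emph{plays} are the infinite paths from $v_0$, with the product of the discrete topologies. \emph{Histories} are the finite paths from $v_0$. They form a tree $\Hist$ for the prefix order $\le$, and we write $h<\rho$ when $h$ is a prefix of the play $\rho$. A \emph{successor} of $h$ is a history that extends $h$ by one edge. The \emph{owner} $\own(h)$ is the player $i$ such that $h$ ends in $V_i$. For $x,y\in\IR^\Pi$, we write $x<_iy$ when the $i$-th coordinate of $x$ is smaller than that of $y$.

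\subsection{Strategies and Equilibria}

A \emph{strategy} of player $i$ selects a successor of each history that he owns. A \emph{profile} $\sigma$ consists of one strategy for each player. From any history $h$, it generates a play extending $h$, whose payoff vector is denoted by $\out_\sigma(h)$. The play generated from $v_0$ is the \emph{outcome} of $\sigma$.

\begin{definition}
Let $\varepsilon\ge0$. A profile $\sigma$ is an \emph{$\varepsilon$-SPE} if $\out_{\sigma'}(h)_i\le \out_\sigma(h)_i+\varepsilon$ for every history $h$, every player $i$, and every profile $\sigma'$ obtained from $\sigma$ by changing the strategy of $i$. An \emph{SPE} is a $0$-SPE.
\end{definition}

\subsection{Blocking Chains}

For a history $h$, let $K(h)$ be the closure of $\{f(\rho)\mid h<\rho\}$. The set of \emph{limit payoffs} at a play $\rho$ is the compact set
\[
\Lim(\rho)=\bigcap_{h<\rho}K(h).
\]
It contains $f(\rho)$, and it is a singleton exactly when $f$ is continuous at $\rho$. If $f$ has finite range, then $\Lim(\rho)$ is the set of payoffs that remain possible after every prefix of $\rho$.

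\begin{definition}\label{def:chain}
A \emph{blocking chain} of length $k\ge1$ is a sequence of vectors $y,x_0,\dots,x_k\in\IR^\Pi$, together with players $a,b_1,\dots,b_k$ (not necessarily distinct), such that
\begin{equation}\label{eq:chain}
x_k <_a y <_a x_0 \qquad\text{and}\qquad x_{j-1} <_{b_j} x_j <_{b_j} y \quad\text{for } 1\le j\le k.
\end{equation}
It \emph{occurs at} the play $\rho$ if $x_0=f(\rho)$ and $y,x_1,\dots,x_k\in\Lim(\rho)$. A game is \emph{chain-free} if no blocking chain occurs at any of its plays.
\end{definition}

We can now state our main result.

\begin{theorem}\label{thm:main}
Every chain-free game has an $\varepsilon$-SPE for each $\varepsilon>0$. If moreover its payoff function has finite range, then it has an SPE.
\end{theorem}

Before turning to the proof, we show that blocking chains are real obstructions. The \emph{ring game} of a blocking chain is played on the cycle $v_0,v_k,v_{k-1},\dots,v_1,v_0$ (see Figure~\ref{fig:ring}). Player $a$ owns $v_0$ and player $b_j$ owns $v_j$. The owner of a vertex may either continue along the cycle or \emph{stop} by moving to a sink. Stopping yields $y$ at $v_0$ and $x_j$ at $v_j$ for $j\ge1$. If nobody ever stops, the payoff is $x_0$.

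\begin{figure}[ht]
\centering
\begin{tikzpicture}[->,>=latex,auto,every state/.style={minimum size=7mm,inner sep=1pt}]
\node[state,label=left:{$a$}] (a) at (0,0) {$v_0$};
\node[state,label=above:{$b_2$}] (b) at (2.5,0) {$v_2$};
\node[state,label=right:{$b_1$}] (c) at (5,0) {$v_1$};
\node (ea) at (0,-1.3) {$y$};
\node (eb) at (2.5,-1.3) {$x_2$};
\node (ec) at (5,-1.3) {$x_1$};
\path (a) edge (b) (b) edge (c) (c) edge[bend right=50] node[above] {$x_0$} (a)
      (a) edge (ea) (b) edge (eb) (c) edge (ec);
\end{tikzpicture}
\caption{The ring game of a blocking chain of length $2$.}\label{fig:ring}
\end{figure}

\begin{proposition}\label{prop:ring}
A ring game has no $\varepsilon$-SPE when $\varepsilon$ is smaller than all the gaps in the inequalities~\eqref{eq:chain}.
\end{proposition}

\begin{proof}
Let $\sigma$ be an $\varepsilon$-SPE, and consider the play that it generates from a history ending in $v_0$. This play does not cycle forever, as $b_1$ would gain by stopping. It does not stop at $v_k$, as $a$ would gain by stopping at once. It does not stop at $v_j$ with $1\le j<k$, as $b_{j+1}$ would gain by stopping one step earlier. So its payoff is $y$. By induction on $j=1,\dots,k$, continuing at $v_j$ always yields $y$, and thus $\sigma$ never stops at $v_j$. Then $a$ obtains $x_0$ instead of $y$ by never stopping, a contradiction.
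\end{proof}

\begin{example}\label{ex:chains}
The vectors $y=(2,1)$, $x_0=(0,2)$, $x_1=(1,0)$ form a blocking chain with $a=2$ and $b_1=1$. Up to the initial vertex and a normalization, its ring game is the counterexample of~\cite{SV03,BBMR15}.

With three players, the vectors
\[
y=(1,2,2),\qquad x_0=(2,1,0),\qquad x_1=(1,0,1),\qquad x_2=(0,1,0)
\]
form a blocking chain with $a=1$, $b_1=3$, $b_2=2$. They contain no blocking chain of length $1$. Indeed, such a chain needs two players who rank three vectors strictly and disagree on the best one. Players $2$ and $3$ are indifferent between $x_0$ and $x_2$, so the three vectors would include $y$ and $x_1$. Player $1$ is indifferent between these two, and players $2$ and $3$ both rank $y$ first.
\end{example}

A particular game may of course have an SPE although a blocking chain occurs in it. Theorem~\ref{thm:main} is nevertheless optimal among the conditions that only look at limit payoffs. A \emph{local condition} is a family $\mathcal L$ of pairs $(z,L)$, with $L\subseteq\IR^\Pi$ compact and $z\in L$, that is closed under replacing $L$ by a compact subset containing $z$. A game \emph{satisfies} $\mathcal L$ if $(f(\rho),\Lim(\rho))\in\mathcal L$ at every point of discontinuity $\rho$ of $f$.

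\begin{theorem}\label{thm:local}
Let $\mathcal L$ be a local condition. All games satisfying $\mathcal L$ have an $\varepsilon$-SPE for each $\varepsilon>0$ iff there is no $(z,L)\in\mathcal L$ such that $L$ contains a blocking chain with $x_0=z$.
\end{theorem}

\begin{proof}
One direction is Theorem~\ref{thm:main}. For the other, take the ring game of such a chain. Its only point of discontinuity is the play that cycles forever, with payoff $x_0$ and limit payoffs $y,x_0,\dots,x_k$. So it satisfies $\mathcal L$, and Proposition~\ref{prop:ring} applies.
\end{proof}

\section{Folk Theorem}\label{sec:folk}

In this section and the next one, $f$ has a finite range $O$. Replacing each payoff by its rank affects neither SPEs nor blocking chains, so we assume that $O\subseteq\{0,\dots,N\}^\Pi$. We give a version of the characterization of~\cite{FP17,BRB23} in which the power of a player is described by a subtree of $\Hist$.

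\subsection{Requirements and Guarantees}

A \emph{requirement} is a map $\mu:\Hist\to\{0,\dots,N\}$. A vector $x$ is \emph{$\mu$-accepted} at $h$ if its coordinate $\own(h)$ is at least $\mu(h)$, and \emph{$\mu$-rejected} otherwise. A play $\rho$ is \emph{$\mu$-consistent from} $h$ if $h<\rho$ and $f(\rho)$ is $\mu$-accepted at every $g$ with $h\le g<\rho$.

A \emph{subtree with root $h$} is a set of extensions of $h$ that contains $h$ and, with each element, all histories between $h$ and that element. Its \emph{plays} are those whose prefixes from $h$ on all belong to it.

\begin{definition}\label{def:guarantee}
Let $m\in\Pi$ and $\ell\le N$. An \emph{$(m,\ell)$-guarantee} at $h$ for $\mu$ is a subtree $C$ with root $h$, in which some histories owned by $m$ are designated as \emph{turns}, with the following properties.
\begin{itemize}
\item Each turn has exactly one successor in $C$. Every other element of $C$ has all its successors in $C$. We call \emph{marks} the root $h$ and the successors in $C$ of the turns.
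\item If a play $\rho$ of $C$ meets infinitely many marks, or is $\mu$-consistent from some mark, then $f_m(\rho)\ge\ell$.
\end{itemize}
\end{definition}

The part of a guarantee that lies below one of its marks is again a guarantee. An $(m,\ell)$-guarantee is also an $(m,\ell-1)$-guarantee.

\begin{definition}\label{def:mu}
The requirements $\mu_\alpha$ are defined by induction on the ordinal $\alpha$.
\begin{itemize}
\item We set $\mu_0=0$, and $\mu_\alpha=\sup_{\gamma<\alpha}\mu_\gamma$ when $\alpha$ is a limit ordinal.
\item Given $\mu_\gamma$, call a history $g$ \emph{$(m,\ell)$-raisable} if $\own(g)=m$, $\mu_\gamma(g)<\ell$, and there is an $(m,\ell)$-guarantee for $\mu_\gamma$ at a successor of $g$. If no history is raisable, then $\mu_{\gamma+1}=\mu_\gamma$. Otherwise we choose a pair $(m,\ell)$ that has a raisable history, \emph{with $\ell$ as small as possible}. Then $\mu_{\gamma+1}$ is equal to $\ell$ on all $(m,\ell)$-raisable histories, and to $\mu_\gamma$ elsewhere.
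\end{itemize}
In the last case, $(m,\ell)$ is the \emph{pair of step $\gamma$}, and the $(m,\ell)$-guarantees for $\mu_\gamma$ are the \emph{guarantees of step $\gamma$}.
\end{definition}

The sequence is nondecreasing, so there is an ordinal $\alpha_\ast$ at which no history is raisable. At a limit ordinal, the supremum is attained at each history. We write $\alpha$-accepted, $\alpha$-rejected and $\alpha$-consistent when the requirement is $\mu_\alpha$.

\begin{theorem}\label{thm:folk}
The game $\G$ has an SPE with outcome $\rho$ iff there is an $\alpha_\ast$-consistent play from every history, and $\rho$ is $\alpha_\ast$-consistent from $v_0$.
\end{theorem}

\begin{proof}
The ``only if'' part is Corollary~\ref{cor:sound}(1) below, applied to the whole tree $\Hist$. We prove the ``if'' part, and drop the index $\alpha_\ast$.

For a history $h$, a player $m$ and $c\in\{0,\dots,N\}$, consider the following game between Prover and Challenger. There is a current history, initially $h$. Prover announces a play that is consistent from the current history. Challenger may accept this play. Otherwise he picks a prefix $g$ of it, owned by $m$ and extending or equal to the current history, and a successor of $g$, which becomes the current history. Prover then announces a new play, and so on. The resulting play is the accepted one or, if there is none, the limit of the current histories. Prover wins if it gives $m$ at most $c$. The resulting play depends continuously on the moves. By Martin's theorem, which states that games with a Borel winning set are determined over any set of moves~\cite{Martin75,Kechris95}, one of the two has a winning strategy. Let $c_m(h)$ be the least $c$ for which Prover has one. It exists since she wins for $c=N$.

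\emph{A winning strategy $\tau$ of Challenger yields an $(m,c+1)$-guarantee at $h$.} We attach to each mark a position compatible with $\tau$, starting with the initial position at $h$. Given a mark $u$, call $g$ a candidate if, in the position attached to $u$, some announcement makes $\tau$ pick $g$. Below $u$ we keep all successors until a candidate $g$ is met for the first time. We make $g$ a turn and fix an announcement for which $\tau$ picks it. The successor selected by $\tau$ is the next mark, with the resulting position. A play of this subtree with infinitely many marks results from $\tau$. A play with finitely many marks that is consistent from one of them is consistent from the last one, after which it meets no candidate. So $\tau$ accepts it. In both cases it gives $m$ at least $c+1$.

As no history is raisable, it follows that
\begin{equation}\label{eq:held}
c_m(h)\le\mu(g)\qquad\text{whenever $\own(g)=m$ and $h$ is a successor of $g$.}
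\end{equation}

We now define a profile. The players follow a current play, initially $\rho$. Suppose that player $m$ leaves it and moves to $h$. If a strategy of Prover against $m$ with a bound $c\le c_m(h)$ is running, then this move is passed to it as a move of Challenger. Otherwise we discard the running strategy, if any, and start a winning strategy of Prover for $(h,m,c_m(h))$. In both cases her announcement is the new current play.

Consider any subgame, and a player $m$ who first leaves the current play at $g$. From then on the bound in force against him is at most $\mu(g)$, by~\eqref{eq:held}. Each later restart lowers the bound, so eventually a single winning strategy of Prover is used. Thus $m$ gets at most $\mu(g)$. The play that he left gives him at least $\mu(g)$, by consistency. Hence the profile is an SPE.
\end{proof}

The next lemma is the reason for choosing $\ell$ minimal in Definition~\ref{def:mu}.

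\begin{lemma}\label{lem:basic}
Let $(m,\ell)$ be the pair of step $\gamma$, and let $C$ be a guarantee of step $\gamma$. Let $\rho$ be $\gamma$-consistent from a mark of $C$. Then $f_m(\rho)\ge\ell-1$. If moreover $\rho$ is $(\gamma+1)$-consistent from some $u\in C$, then $f_m(\rho)\ge\ell$.
\end{lemma}

\begin{proof}
If $\rho$ is a play of $C$, then $f_m(\rho)\ge\ell$. Otherwise $\rho$ leaves $C$ at a turn $g$, which is its longest prefix in $C$. There is an $(m,\ell)$-guarantee at a successor of $g$. Therefore $\mu_\gamma(g)\ge\ell-1$ by minimality of $\ell$, and $\mu_{\gamma+1}(g)\ge\ell$. Both statements follow.
\end{proof}

\subsection{Cuts}

We will compare the requirements of $\G$ with equilibria of auxiliary games, obtained by replacing some subgames by a fixed payoff.

\begin{definition}
An \emph{exit} of a subtree $T$ is a history outside $T$ that is a successor of an element of $T$. A \emph{cut} is a subtree $T$ whose exits are labeled by elements of $O$. A \emph{run} of $T$ from $h\in T$ is a path from $h$ that either stays in $T$ forever or ends at an exit. Its \emph{payoff} is given by $f$ in the first case and by the label in the second.
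\end{definition}

A cut is a game, in which each exit is seen as a sink. We keep the notation $\out_\sigma(h)$ for the payoff of the run generated by a profile $\sigma$ of the cut. The following notions always refer to the requirements $\mu_\gamma$ of $\G$.
\begin{itemize}
\item A run is \emph{$\gamma$-consistent} if its payoff is $\gamma$-accepted at each element of $T$ that it visits.
\item A profile $\sigma$ of $T$ is \emph{$\gamma$-consistent} if $\out_\sigma(h)$ is $\gamma$-accepted at $h$ for all $h\in T$. All its runs are then $\gamma$-consistent.
\item An exit $u$ is \emph{$\gamma$-realized} if its label is the payoff of a play of $\G$ that is $\gamma$-consistent from $u$.
\end{itemize}
Each property is preserved when $\gamma$ decreases. A $\gamma$-consistent run from $h$ that ends at a $\gamma$-realized exit extends to a play with the same payoff that is $\gamma$-consistent from $h$.

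\begin{definition}
A \emph{refinement} of a cut $T$ is a cut $T'\subseteq T$, possibly with another root, that keeps the labels of the exits shared with $T$. The other exits of $T'$ are called \emph{new}. It is an \emph{$S$-refinement} if all new exits have their label in $S$. An SPE $\sigma$ of $T'$ is \emph{strict over $T$} if $e<_{\own(h)}\out_\sigma(h)$ whenever a successor of $h\in T'$ is a new exit with label $e$.
\end{definition}

In particular, a strict SPE never moves to a new exit, so its runs are runs of $T$.

\begin{lemma}\label{lem:follow}
Let $(m,\ell)$ be the pair of step $\gamma$, and let $\sigma$ be a $\gamma$-consistent SPE of a cut $T$. Let $g\in T$ be owned by $m$, with $\out_\sigma(g)_m<\ell$, and let $C$ be a guarantee of step $\gamma$ at a successor of $g$. Then $T$ has an exit $u\in C$ that is not $(\gamma+1)$-realized, and whose predecessor $g'$ satisfies one of the following:
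\begin{itemize}
\item $\sigma$ moves from $g'$ to $u$, or
\item $u$ is a mark of $C$ and $\out_\sigma(g')_m<\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $m$ move from $g$ to the root of $C$, move to the mark at each turn, and follow $\sigma$ otherwise. After its first move, the resulting run stays in $C$. As $\sigma$ is an SPE, this run gives $m$ less than $\ell$. For the same reason $\out_\sigma(g')_m<\ell$ at every $g'\in T$ on it, since $m$ could return to $\sigma$ at $g'$.

If the run has a last mark, then it follows $\sigma$ from there on, and so it is $\gamma$-consistent from that mark. By Definition~\ref{def:guarantee}, the run therefore cannot be infinite, and it ends at an exit $u\in C$. If $u$ were $(\gamma+1)$-realized, then the run would extend to a play with the same payoff that is $\gamma$-consistent from the last mark and $(\gamma+1)$-consistent from $u$. This contradicts Lemma~\ref{lem:basic}. Finally, the last move of the run is prescribed by $\sigma$ or leads to a mark.
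\end{proof}

\begin{corollary}\label{cor:sound}
Let $T$ be a cut whose exits are all $\beta$-realized.
\begin{enumerate}
\item Every SPE of $T$ is $\beta$-consistent.
\item Let $\sigma$ be an SPE of a refinement of $T$ that is strict over $T$ and not $\beta$-consistent. Then $\out_\sigma(g')$ is $\beta$-rejected at $g'$ for the predecessor $g'$ of some new exit.
\end{enumerate}
\end{corollary}

\begin{proof}
The first statement is the special case of the second with no new exit. For the second, the least ordinal at which $\sigma$ is not consistent is a successor $\gamma+1\le\beta$. So the hypotheses of Lemma~\ref{lem:follow} hold at some history raised at step $\gamma$. The exit $u$ given by that lemma is not $(\gamma+1)$-realized, hence it is new, and $\sigma$ does not move to it. Thus $u$ is a mark, its predecessor $g'$ is owned by $m$, and $\out_\sigma(g')_m<\ell\le\mu_{\gamma+1}(g')\le\mu_\beta(g')$.
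\end{proof}

\section{Games with Finitely Many Payoffs}\label{sec:finite}

In this section we prove the second statement of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:finite}
Every chain-free game whose payoff function has finite range has an SPE.
\end{theorem}

The proof is by induction on the size of the range $O$. We fix a chain-free game $\G$ and assume the theorem for smaller ranges. The argument then has four steps.
\begin{itemize}
\item If $\G$ has no SPE, then all plays from some history are eliminated at some ordinal. We generalize this situation to a \emph{trap}, in which only the runs with a payoff in a set $S$ need to be eliminated.
\item In a trap with least ordinal, we find a region where the set $B$ of last surviving payoffs is constant. One of them, $w$, is eliminated by a guarantee of some player $m$.
\item We confine $m$ to this guarantee. Some infinite runs then give him more than $w$. Let $S'$ consist of payoffs reached from these by improvements that stay below $w$. As $\G$ is chain-free, no payoff in $S'$ is worse than $w$ for $m$.
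\item This yields a trap for $S'$ with a smaller ordinal, a contradiction.
\end{itemize}

The induction hypothesis is used through the following lemma.

\begin{lemma}\label{lem:IH}
Let $T$ be a cut whose exits are all $0$-realized. If some element of $O$ is the payoff of no run of $T$, then $T$ has an SPE.
\end{lemma}

\begin{proof}
The payoff function of the game $T$ is equal to $f$ on the closed set of infinite runs, and it is locally constant elsewhere. So it is Borel, and a blocking chain can only occur at an infinite run $\rho$. The payoff of any run from $h$ is the payoff of a play of $\G$ extending $h$. Hence the limit payoffs at $\rho$ in $T$ are limit payoffs at $\rho$ in $\G$. Thus $T$ is chain-free, and its range is smaller than $O$.
\end{proof}

\subsection{Traps}

Given a cut $T$ and $S\subseteq O$, we denote by $A_\gamma(h)$ the set of elements of $S$ that are the payoff of a $\gamma$-consistent run of $T$ from $h$. Given $W\subseteq O$, an infinite run $\rho$ of $T$ is \emph{$W$-generic} if $\Lim(\rho)=O$ in $\G$ and, for each $w\in W$, it visits infinitely many predecessors of exits labeled by $w$.

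\begin{definition}\label{def:trap}
A \emph{trap} is a tuple $(T,S,W,\alpha)$, where $T$ is a cut, $S$ and $W$ are disjoint subsets of $O$, and $\alpha$ is an ordinal, such that:
\begin{enumerate}
\item[(T1)] all exits of $T$ are $\alpha$-realized;
\item[(T2)] $A_0(h)\ne\emptyset$ for all $h\in T$, and $A_\alpha(h)=\emptyset$ for some $h\in T$;
\item[(T3)] if $x\in S$, $x'\in O$ and $h\in T$ are such that $x<_{\own(h)}x'$ and $x'$ is $\alpha$-rejected at $h$, then $x'\in S$;
\item[(T4)] if $\sigma$ is an SPE of an $S$-refinement of $T$ and is strict over $T$, then $\out_\sigma(h)\in S$ for some history $h$ of the refinement;
\item[(T5)] no infinite run of $T$ has its payoff in $W$, and every $W$-generic run has its payoff in $S$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:notrap}
There is no trap.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The tuple $(\Hist,O,\emptyset,\alpha_\ast)$ trivially satisfies all the conditions of Definition~\ref{def:trap}, except possibly the second half of (T2). By Proposition~\ref{prop:notrap}, that half fails. So there is an $\alpha_\ast$-consistent play from every history, and Theorem~\ref{thm:folk} gives an SPE.
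\end{proof}

In the rest of the section we prove Proposition~\ref{prop:notrap}. Suppose that traps exist, and fix one, $(T,S,W,\alpha)$, with $\alpha$ least.

\subsection{The Last Surviving Payoffs}

By (T2) we have $\alpha>0$. For $\gamma<\alpha$, all sets $A_\gamma(h)$ are non-empty, since otherwise $(T,S,W,\gamma)$ would be a trap. These sets are finite and nonincreasing in $\gamma$. Therefore
\[
B(h)=\bigcap_{\gamma<\alpha}A_\gamma(h)
\]
is non-empty for all $h\in T$. Among the sets $B(h)$ with $A_\alpha(h)=\emptyset$, choose one, $B$, that is minimal for inclusion. Let
\[
R=\{h\in T\mid A_\alpha(h)=\emptyset\text{ and }B(h)=B\}.
\]
Two facts follow from the definitions and will be used repeatedly. For $\gamma<\alpha$, each element of $B$ is $\gamma$-accepted at each history of $R$. By (T1), an exit $u$ that receives a label in $B(u)$ is $\gamma$-realized for all $\gamma<\alpha$.

\begin{lemma}\label{lem:leave}
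Let $h\in R$, and let $u\in T\setminus R$ be a successor of $h$. Then there is $e\in B(u)$ of one of the following two types:
\begin{enumerate}
\item[(i)] $e$ is $\gamma$-rejected at $h$ for some $\gamma<\alpha$, and in particular $e\notin B$;
\item[(ii)] $e\in B\cap A_\alpha(u)$ and $e$ is $\alpha$-rejected at $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that there is $e\in B(u)\setminus B$. If $e$ were $\gamma$-accepted at $h$ for all $\gamma<\alpha$, it would belong to $B(h)=B$. So it has type (i). Otherwise $B(u)\subseteq B$. As $u\notin R$ and $B$ is minimal, there is $e\in A_\alpha(u)\subseteq B$. It is $\alpha$-rejected at $h$ because $A_\alpha(h)=\emptyset$.
\end{proof}

\begin{lemma}\label{lem:critical}
Some $w\in B$ is $\alpha$-rejected at some $g\in R$.
\end{lemma}

\begin{proof}
Suppose the contrary. Then type (ii) does not occur in Lemma~\ref{lem:leave}. Pick a history in $R$, and let $T'$ be the largest subtree with this root that is included in $R$. Label its new exits by vectors of type (i). This gives an $S$-refinement of $T$.

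No run of $T'$ has its payoff in $B$. Indeed, such a run would not end at a new exit, so it would be an $\alpha$-consistent run of $T$ from a history of $R$, with payoff in $S$. By Lemma~\ref{lem:IH}, $T'$ has an SPE $\sigma$. By Corollary~\ref{cor:sound}(1), $\sigma$ is $\gamma$-consistent for all $\gamma<\alpha$. As the new labels have type (i), $\sigma$ is strict over $T$. By (T4), $\out_\sigma(h)\in S$ for some $h\in T'$. The run of $\sigma$ from $h$ is a run of $T$, hence $\out_\sigma(h)\in B(h)=B$. This is a contradiction.
\end{proof}

\subsection{Confining a Player to his Guarantee}

Fix $w$ and $g$ as in Lemma~\ref{lem:critical}. Since $w$ is accepted at $g$ at all earlier ordinals, $\alpha$ is a successor. From now on we write $\alpha=\gamma+1$, so that $B(h)=A_\gamma(h)$. Let $(m,\ell)$ be the pair of step $\gamma$. Then $g$ is owned by $m$, we have $w_m<\ell$, and there is a guarantee $C$ of step $\gamma$ at a successor $h_0$ of $g$. We regard $g$ as an additional turn, whose mark is $h_0$.

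Let $T'$ be the largest subtree with root $g$ that is included in $R\cap(\{g\}\cup C)$. At each turn $h\in T'$ we have $\mu_\gamma(h)\le w_m<\ell$, and so $\mu_\alpha(h)=\ell$. We make $T'$ an $S$-refinement of $T$ as follows. A new exit that is not in $R$ is labeled by a vector given by Lemma~\ref{lem:leave}. A new exit that is in $R$ lies outside $C$, so it follows a turn, and we label it by $w$. Each new exit $u$ thus has its label in $A_\gamma(u)$. Hence all exits of $T'$ are $\gamma$-realized.

\begin{lemma}\label{lem:exits}
The cut $T'$ has the following properties.
\begin{enumerate}
\item A new exit that follows a turn lies outside $C$, and its label $e$ satisfies $e_m<\ell$.
\item Every other new exit has a label that is $\gamma$-rejected at its predecessor.
\item A run of $T'$ with payoff in $B$ gives $m$ less than $\ell$, and ends at an exit that follows a turn.
\end{enumerate}
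\end{lemma}

\begin{proof}
(1) Let $u$ be a new exit that follows the turn $h$. Its label $e$ is $w$ or is $\alpha$-rejected at $h$, so $e_m<\ell$. Suppose that $u\in C$. Then $u$ is a mark and $u\notin R$, so $e$ comes from Lemma~\ref{lem:leave}. By (T1) and Lemma~\ref{lem:basic}, the vectors of $A_\gamma(u)$ give $m$ at least $\ell-1\ge\mu_\gamma(h)$, and those of $A_\alpha(u)$ give him at least $\ell$. This excludes both types.

(2) Let $u$ be a new exit whose predecessor $h$ is not a turn. Then $u\in C$ and $u\notin R$. Suppose that its label $e$ has type (ii). As $e$ is $\gamma$-accepted and $\alpha$-rejected at $h$, we have $e_m<\ell$. By (T1), some play with payoff $e$ is $\alpha$-consistent from $u$. It is $\gamma$-consistent from $h_0$, because $e\in B$ and the histories from $h_0$ to $h$ are in $R$. Lemma~\ref{lem:basic} gives $e_m\ge\ell$, a contradiction.

(3) Consider a run of $T'$ with payoff $x\in B$. We may extend it backwards so that it starts at $g$. If it ends at a new exit, then this exit follows a turn by (2), and $x_m<\ell$ by (1). Otherwise it is a $\gamma$-consistent run of $T$. It is not $\alpha$-consistent since $A_\alpha(g)=\emptyset$, and so $x_m<\ell$. If it stayed in $C$ from $h_0$ on, then Definition~\ref{def:guarantee} (for an infinite run) or (T1) and Lemma~\ref{lem:basic} (for a finite run) would give $x_m\ge\ell$. So it moves from a turn to a history outside $C$, which is an exit of $T'$.
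\end{proof}

We now use the hypothesis that $\G$ is chain-free. For $x,x'\in O$, write $x\to x'$ if $x<_b x'<_b w$ for some player $b$. Let $X$ be the smallest subset of $O$ that is closed under $\to$ and contains
\[
\{f(\rho)\mid \rho\text{ is a play of }\G,\ \Lim(\rho)=O\text{ and }f_m(\rho)\ge\ell\}.
\]
A $\to$-path from such a payoff $f(\rho)$ to a vector $x<_m w$ would be a blocking chain occurring at $\rho$, with $a=m$ and $y=w$. Therefore
\begin{equation}\label{eq:safe}
x_m\ge w_m\qquad\text{for all }x\in X.
\end{equation}
We define
\[
S'=(S\cap X)\setminus B\qquad\text{and}\qquad W'=W\cup\{w\}.
\]
These sets are disjoint since $w\in B$.

\begin{lemma}\label{lem:noSPE}
No $S'$-refinement of $T'$ has a $\gamma$-consistent SPE that is strict over $T'$.
\end{lemma}

\begin{proof}
Let $\sigma$ be such an SPE of an $S'$-refinement $T''$. We first show that
\begin{equation}\label{eq:turns}
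\out_\sigma(h)_m\ge\ell\qquad\text{at every turn }h\in T''.
\end{equation}
Otherwise we apply Lemma~\ref{lem:follow} to the part of $C$ below the mark of $h$. We get an exit $u\in C$ of $T''$, with predecessor $g'$, that is not $\alpha$-realized. By (T1), it is not an exit of $T$. Two cases remain.
\begin{itemize}
\item Suppose that $u$ is a new exit of $T'$ over $T$. By Lemma~\ref{lem:exits}(1), $g'$ is not a turn, so $u$ is not a mark. By Lemma~\ref{lem:exits}(2) and $\gamma$-consistency, $\sigma$ does not move to $u$. This contradicts Lemma~\ref{lem:follow}.
\item Suppose that $u$ is a new exit of $T''$ over $T'$, with label $e\in S'$. As $\sigma$ does not move to it, $u$ is a mark and $\out_\sigma(g')_m<\ell$. Since $u\in T'\subseteq R$, we have $w\in A_\gamma(u)$, and Lemma~\ref{lem:basic} gives $w_m\ge\ell-1$. Strictness and~\eqref{eq:safe} now give $\out_\sigma(g')_m>e_m\ge w_m\ge\ell-1$, a contradiction.
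\end{itemize}
This proves~\eqref{eq:turns}.

The cut $T''$ is an $S$-refinement of $T$. Moreover $\sigma$ is strict over $T$, by its strictness over $T'$, its $\gamma$-consistency, \eqref{eq:turns} and Lemma~\ref{lem:exits}(1) and (2). By (T4), $\out_\sigma(h)\in S$ for some $h\in T''$. The run of $\sigma$ from $h$ is a $\gamma$-consistent run of both $T$ and $T'$. So its payoff is in $A_\gamma(h)=B$. By Lemma~\ref{lem:exits}(3), it visits a turn and gives $m$ less than $\ell$. This contradicts~\eqref{eq:turns}.
\end{proof}

\subsection{Construction of an Earlier Trap}

\begin{proof}[Proof of Proposition~\ref{prop:notrap}]
We show that $(T',S',W',\gamma)$ is a trap, which contradicts the minimality of $\alpha$. Condition (T1) was noted before Lemma~\ref{lem:exits}.

(T3) Let $x\in S'$, $x'\in O$ and $h\in T'$ be such that $x<_{\own(h)}x'$ and $x'$ is $\gamma$-rejected at $h$. Then $x'\in S$ by (T3) for $T$. All elements of $B$ are $\gamma$-accepted at $h$, so $x'\notin B$ and $x'<_{\own(h)}w$. Hence $x\to x'$, and $x'\in S'$.

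(T4) Let $\sigma$ be an SPE of an $S'$-refinement of $T'$ that is strict over $T'$. By Lemma~\ref{lem:noSPE}, it is not $\gamma$-consistent. By Corollary~\ref{cor:sound}(2), $\out_\sigma(g')$ is $\gamma$-rejected at the predecessor $g'$ of a new exit. The label $e\in S'$ of this exit satisfies $e<_{\own(g')}\out_\sigma(g')$. So $\out_\sigma(g')\in S'$ by (T3) for $T'$.

(T5) No infinite run of $T'$ has its payoff in $W$, by (T5) for $T$, nor in $B$, by Lemma~\ref{lem:exits}(3). Let $\rho$ be a $W'$-generic run of $T'$. The new labels of $T'$ are in $S$, so the exits labeled in $W$ are exits of $T$. Hence $\rho$ is a $W$-generic run of $T$, and $f(\rho)\in S$. The exits labeled by $w$ follow turns, by Lemma~\ref{lem:exits}(3). So $\rho$ is a play of $C$ with infinitely many marks, and $f_m(\rho)\ge\ell$. As $\Lim(\rho)=O$, we get $f(\rho)\in X$. Since $f(\rho)\notin B$, we conclude that $f(\rho)\in S'$.

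(T2) Let $h\in T'$. The part of $T'$ below $h$ is a refinement of $T'$ without new exits. By Corollary~\ref{cor:sound}(1) and Lemma~\ref{lem:noSPE}, it has no SPE. This has two consequences. First, $h$ has a successor in $T'$, because a cut with a single history has an SPE. Second, by Lemma~\ref{lem:IH}, every element of $O$ is the payoff of a run of $T'$ from $h$.

For an element of $W'$, such a run is finite by (T5). So from any history of $T'$ we can go to the predecessor of an exit with any given label in $W'$, and then move on inside $T'$. Doing this cyclically for all elements of $W'$, we obtain an infinite run $\rho$ from $h$. It satisfies $\Lim(\rho)=O$, by the second consequence and because all exits are $0$-realized. Thus $\rho$ is $W'$-generic, and its payoff is in $S'$. This is the first half of (T2).

Finally, consider a $\gamma$-consistent run of $T'$ from $h$ with payoff in $S$. Either it is a run of $T$, or it ends at a new exit $u$, whose label is in $A_\gamma(u)$. In both cases its payoff belongs to $A_\gamma(h)=B$, and so not to $S'$. This is the second half of (T2).
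\end{proof}

\section{Games with Bounded Borel Payoff Functions}\label{sec:real}

It remains to prove the first statement of Theorem~\ref{thm:main}. Rounding the payoffs to a fixed grid is not enough, because it can separate two equal limit payoffs and create a blocking chain. We let the grid depend on the play instead.

\begin{proposition}\label{prop:round}
Let $\G$ be a chain-free game and $\delta>0$. There is a Borel payoff function $f'$ with finite range, within $\delta$ of $f$ in every coordinate, for which the game is still chain-free.
\end{proposition}

\begin{proof}
We may assume that $f$ takes its values in $[0,1]^\Pi$. Let $N\ge\max(2,2/\delta)$ be an integer. A \emph{grid} is a family $t=(t_{i,j})$, with $i\in\Pi$ and $1\le j<N$, such that $|t_{i,j}-j/N|<1/(3N)$. We set $t_{i,0}=0$ and $t_{i,N}=1$. Grids form an open subset of a Euclidean space. For $c\in\{1,\dots,N\}^\Pi$ and a history $h$, let
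\[
Q_t(c)=\prod_{i\in\Pi}[t_{i,c_i-1},t_{i,c_i}]\qquad\text{and}\qquad L(h,t)=\{c\mid Q_t(c)\cap K(h)\ne\emptyset\}.
\]
By compactness, $L(h,t')\subseteq L(h,t)$ for all $t'$ close enough to $t$. Hence, if $t$ minimizes the size of $L(h,t)$ over an open set of grids, then $L(h,\cdot)$ is constant near $t$.

\emph{Choice of the grids.} We assign to each history $h$ an open set $I(h)$ of grids on which $L(h,\cdot)$ has a constant value $L(h)$, and a grid $t(h)\in I(h)$. For $v_0$, we take a grid that minimizes the size of $L(v_0,t)$, and a small neighborhood of it. Let $u$ be a successor of $h$, so that $L(u,t)\subseteq L(h)$ for all $t\in I(h)$. If equality holds for all these $t$, we keep $I(u)=I(h)$ and $t(u)=t(h)$. Otherwise, $t(u)$ is a grid of $I(h)$ that minimizes the size of $L(u,t)$, and $I(u)\subseteq I(h)$ is a small neighborhood of it. In that case $L(u)\subsetneq L(h)$.

Along a play $\rho$, these data therefore change finitely many times. Let $I(\rho)$, $L(\rho)$ and $t(\rho)$ be their final values. The map $\rho\mapsto t(\rho)$ is Borel, being a pointwise limit of locally constant maps. We define
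\[
c_i(\rho)=\min\{j\ge1\mid f_i(\rho)\le t_{i,j}(\rho)\}\qquad\text{and}\qquad f'(\rho)=c(\rho)/N.
\]
Then $f'$ is Borel and $f(\rho)\in Q_{t(\rho)}(c(\rho))$. So $f'$ is within $2/N$ of $f$.

\emph{The new game is chain-free.} Fix a play $\rho$ and a prefix $h$ from which its data are constant. Every play $\rho'$ extending $h$ satisfies $t(\rho')\in I(\rho)$ and $f(\rho')\in K(h)$, and thus $c(\rho')\in L(\rho)$. So all limit payoffs of $f'$ at $\rho$ have the form $c/N$ with $c\in L(\rho)$.

Let $c\in L(\rho)$. As $I(\rho)$ is open, it contains a grid $t$ for which $Q_t(c)$ lies in the interior of $Q_{t(\rho)}(c)$ relative to $[0,1]^\Pi$. The compact set $Q_t(c)$ meets $K(h')$ for all $h\le h'<\rho$. So it contains a vector $z(c)\in\Lim(\rho)$. If $c,c'\in L(\rho)$ and $c_i<c'_i$, then
\[
z(c)_i<t_{i,c_i}(\rho)\le t_{i,c'_i-1}(\rho)<z(c')_i.
\]
If $c$ or $c'$ is $c(\rho)$, and we replace the corresponding vector by $f(\rho)$, then one of the two strict inequalities may become weak, but the other remains.

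Suppose now that a blocking chain occurs at $\rho$ for $f'$. Replace $x_0$ by $f(\rho)$, and each other vector $c/N$ of the chain by $z(c)$. All inequalities~\eqref{eq:chain} are preserved. We obtain a blocking chain that occurs at $\rho$ for $f$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The second statement is Theorem~\ref{thm:finite}. For the first, apply Proposition~\ref{prop:round} with $\delta=\varepsilon/2$. By Theorem~\ref{thm:finite} there is an SPE for $f'$, and it is an $\varepsilon$-SPE for $f$.
\end{proof}

\section{Applications}\label{sec:appli}

\subsection{Classes of Games with an Equilibrium}

Call player $i$ \emph{two-valued at $\rho$} if the vectors of $\Lim(\rho)$ have at most two different $i$-th coordinates.

\begin{corollary}\label{cor:classes}
Suppose that at each play $\rho$, one of the following conditions holds:
\begin{enumerate}
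\item each $y\in\Lim(\rho)$ satisfies $y\le f(\rho)$ or $y\ge f(\rho)$ for the component-wise ordering;
\item all players, except possibly one, are two-valued at $\rho$;
\item all players are two-valued at $\rho$, except possibly two players $i\neq j$, and there are no $x,y\in\Lim(\rho)$ with $x<_iy$ and $x<_jy$.
\end{enumerate}
Then the game has an $\varepsilon$-SPE for each $\varepsilon>0$, and an SPE if $f$ has finite range.
\end{corollary}

\begin{proof}
Consider a shortest blocking chain occurring at $\rho$. We have $y<_ax_0<_{b_1}y$, which contradicts (1) and shows that $b_1\ne a$. Also $b_k\ne a$, since otherwise $x_{k-1}<_ay$ and the chain could be shortened. Neither $a$ nor $b_k$ is two-valued at $\rho$, which contradicts (2). Both prefer $y$ to $x_k$, which contradicts (3).
\end{proof}

Condition (1) at all plays is the hypothesis of common preferences at the limit~\cite{FP16}. It holds when all $f_i$ are lower-semicontinuous~\cite{Flesch10}, and when all are upper-semicontinuous~\cite{PS11}. Condition (2) covers Boolean objectives~\cite{Ummels06}, and condition (3) covers two antagonistic players~\cite{LP14}.

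Corollary~\ref{cor:classes} also gives classes that none of these theorems covers. A player is two-valued everywhere if his payoff is given by one continuous function on a Borel set and by another on its complement. A typical case is a reward for a parity objective added to a discounted sum. Any finite number of such players can be combined with one player whose payoff is arbitrary, for instance a mean-payoff, or with two players whose payoffs sum to zero.

\subsection{Preferences that Guarantee an Equilibrium}

\begin{theorem}\label{thm:preferences}
Let $P\subseteq\IR^\Pi$ be bounded. The following statements are equivalent:
\begin{enumerate}
\item every game with payoffs in $P$ has an $\varepsilon$-SPE for each $\varepsilon>0$;
\item the same holds for the games on finite graphs with at most one point of discontinuity;
\item $P$ contains no blocking chain.
\end{enumerate}
If $P$ is finite, they are also equivalent to the existence of an SPE in every game with payoffs in $P$, and they can be decided in polynomial time from the rankings of $P$ by the players. If there are two players, or if no player is indifferent between two distinct vectors of $P$, then it is enough to forbid chains of length $1$.
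\end{theorem}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Proposition~\ref{prop:ring}. The inequalities~\eqref{eq:chain} are strict, so (3) implies that the closure of $P$ contains no blocking chain. All games with payoffs in $P$ are then chain-free, and Theorem~\ref{thm:main} gives (1). The same two results give the statement on SPEs.

To test (3), build for each $y\in P$ the graph on $P$ with an edge from $x$ to $x'$ when $x<_bx'<_by$ for some player $b$. Then look, for each player $a$, for a path from $\{x\mid y<_ax\}$ to $\{x\mid x<_ay\}$.

For the last statement, take a shortest blocking chain. Player $a$ is indifferent between $y$ and each $x_j$ with $0<j<k$, since otherwise the chain could start or end at $x_j$. As $x_j\ne y$, this forces $k=1$ when there are no ties. It also shows that no $b_j$ is equal to $a$, because $x_{j-1}<_{b_j}y$. With two players, all $b_j$ are thus the same player $b$. Then $x_0<_bx_k<_by$, and again $k=1$.
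\end{proof}

For finitely many outcomes without ties, the pattern of Le Roux~\cite{LeRoux15} is therefore the only obstruction in the whole Borel hierarchy. Example~\ref{ex:chains} shows that this is no longer true with ties and three players.

\subsection{Finite-Memory Equilibria}

We finally turn to games on finite graphs. The following class contains the prefix-independent regular games for which weak SPEs are studied in~\cite{BBMR15}.

\begin{corollary}\label{cor:memory}
Let $\G$ be a game on a finite graph such that $f$ has finite range $O$ and each set $f^{-1}(x)$ is $\omega$-regular, given by an automaton. One can decide whether $\G$ is chain-free. If it is, then it has a finite-memory SPE, and one can compute such an SPE.
\end{corollary}

\begin{proof}
For $x\in O$, the set of plays $\rho$ with $x\in\Lim(\rho)$ is the closure of $f^{-1}(x)$, which is effectively $\omega$-regular. So one can compute the finite set of pairs $(f(\rho),\Lim(\rho))$, and test each of them as in the proof of Theorem~\ref{thm:preferences}.

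For the second part we use the logical approach of~\cite{Ummels06}. A profile is a labeling of the regular tree $\Hist$. It is an SPE iff, for each history $h$ and player $i$, no play through $h$ that follows the strategies of the other players from $h$ on gives $i$ more than the play that follows all strategies from $h$ on. This is an MSO property of the labeling. By Rabin's basis theorem, a satisfiable MSO property of labeled trees has a regular model, which can be computed~\cite{Thomas90}. The property is satisfiable by Theorem~\ref{thm:main}, and a regular model is a finite-memory SPE.
\end{proof}

\section{Conclusion and Future Work}

We have shown that a deterministic turn-based game with bounded Borel payoffs can only fail to have pure $\varepsilon$-SPEs if a blocking chain occurs at one of its plays, and that each blocking chain makes some game on a finite graph fail. This determines the local conditions, and the sets of payoff vectors, that guarantee subgame perfection.

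Several questions remain. Our proof relies on the absence of chance moves, and we do not know which condition replaces chain-freeness in stochastic games. One can also ask which sets of payoff vectors guarantee $\varepsilon$-SPEs in randomized strategies; the answer may depend on the numerical payoffs and not only on their order. On the algorithmic side, the memory bounds that come from Corollary~\ref{cor:memory} are crude, and it would be useful to have a direct construction of SPEs in chain-free games.

\end{document}
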